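\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}

\title[Hermite and Laguerre polynomials via Gram determinants]
{Orthogonality and norms of the multivariable Hermite and Laguerre
polynomials via Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hermite and Laguerre polynomials in several variables,
Gram determinants, Mehta-Macdonald integrals, rational Calogero system}

\begin{abstract}
A short, self-contained proof is given of the orthogonality relations and
the norm formulas for the multivariable Hermite (type $A$) and Laguerre
(type $B$) polynomials, for all nonnegative values of the coupling
parameters. Both statements are read off from a product formula for Gram
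determinants of symmetric monomials, which is obtained from one
integration by parts and two elementary limits. No eigenvalue problem is
solved and no Jack polynomials are used. The Mehta-Macdonald integrals are
evaluated along the way.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the orthogonalization of the symmetric
monomials with respect to the following two weights on $\mathbb{R}^n$:

{\em Type A (Hermite)}
\begin{subequations}
\begin{equation}\label{weightA}
\Delta^{\text{A}}(x)=\prod_{1\leq j<k\leq n}|x_j-x_k|^{2g_0}
\prod_{1\leq j\leq n}e^{-\omega x_j^2},
\end{equation}

{\em Type B (Laguerre)}
\begin{equation}\label{weightB}
\Delta^{\text{B}}(x)=\prod_{1\leq j<k\leq n}|x_j^2-x_k^2|^{2g_0}
\prod_{1\leq j\leq n}|x_j|^{2g_1}e^{-\omega x_j^2}.
\end{equation}
\end{subequations}
The resulting polynomials go back to Macdonald \cite{M2} and Lassalle
\cite{La1,La2}. They describe the eigenstates of the rational Calogero
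system in a harmonic well. Each of them is obtained by making a monomial
orthogonal to the monomials below it in the dominance order. As this order
is only partial, it is a nontrivial fact that the polynomials are mutually
orthogonal. Moreover, their norms factorize into gamma functions. These two
facts are Theorems~2.1 and~2.2 of van Diejen's paper \cite{D}. We regard
them as its main result and prove them here in full. The further results
of \cite{D}, on differential equations, special values and Pieri formulas,
are not treated.

Van Diejen derived the two theorems by degeneration from their analogues
for the multivariable continuous Hahn and Wilson polynomials. Baker and
Forrester \cite{BF1} used the multivariable Jacobi polynomials and
generating functions built from Jack polynomials. The most direct proofs
known to us are the algebraic ones based on Dunkl-Cherednik operators
\cite{BF2,Du2,Ka,NU}. They diagonalize a commuting family of operators and
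then compute the norms of its eigenfunctions by means of intertwiners or
shift operators.

Our proof does not work with the polynomials at all. Its starting point is
that the orthogonality relations and the norm formulas both follow from the
values of the Gram determinants of the monomials, taken over the lower sets
of the dominance order. In the Laguerre case these determinants can be
computed in the way Aomoto \cite{Ao} computed the Selberg integral. As a
function of $a=g_1+1/2$, the determinant satisfies a first order
recurrence. For $a\to\infty$ it turns into the Hermite determinant, and for
$a\to 0$ it splits into two smaller Laguerre determinants. This settles
both types in a single induction.

Section~\ref{sec2} contains the definitions and the statements. In
Section~\ref{sec3} the argument is compared with the earlier ones and the
sources of its ingredients are identified. The proofs occupy
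Section~\ref{sec4}, apart from two applications of dominated convergence,
which are carried out in an appendix.

\begin{note}
Throughout, $g_0,g_1\geq 0$ and $\omega>0$, as in \cite{D}. Since the
weights are real, we may work with real polynomials. Empty products and
empty determinants are equal to one.
\end{note}

\section{Multivariable Hermite and Laguerre polynomials}\label{sec2}

\subsection{Definition, orthogonality and norms}
Let $\Lambda_n$ be the set of all $\lambda\in\mathbb{Z}^n$ with
$\lambda_1\geq\cdots\geq\lambda_n\geq 0$, and write
$|\lambda|=\lambda_1+\cdots+\lambda_n$. This set is partially ordered by
\begin{equation}\label{order}
\mu\leq\lambda\quad\text{iff}\quad
\mu_1+\cdots+\mu_r\leq\lambda_1+\cdots+\lambda_r
\quad\text{for } r=1,\ldots,n.
\end{equation}
(It is not required that $|\mu|=|\lambda|$.) Denote by $m_\lambda(x)$ the
sum of the distinct monomials arising from
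$x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ by permutation of the
variables, and put
\begin{equation*}
m^{\text{A}}_\lambda(x)=m_\lambda(x_1,\ldots,x_n),\qquad
m^{\text{B}}_\lambda(x)=m_\lambda(x_1^2,\ldots,x_n^2).
\end{equation*}
For $C=A,B$ let
$\langle f,h\rangle_{\text{C}}=\int_{\mathbb{R}^n}fh\,\Delta^{\text{C}}dx$.

\begin{definition}
For $\lambda\in\Lambda_n$, the multivariable Hermite ($C=A$) or Laguerre
($C=B$) polynomial is the unique polynomial of the form
\begin{equation*}
p^{\text{C}}_\lambda=m^{\text{C}}_\lambda+
\sum_{\mu<\lambda}c^{\text{C}}_{\lambda,\mu}\,m^{\text{C}}_\mu
\end{equation*}
such that
$\langle p^{\text{C}}_\lambda,m^{\text{C}}_\mu\rangle_{\text{C}}=0$ for all
$\mu<\lambda$.
\end{definition}

\begin{theorem}[Orthogonality]\label{orthothm}
For $C=A,B$ and any two distinct $\lambda,\mu\in\Lambda_n$,
\begin{equation*}
\langle p^{\text{C}}_\lambda,p^{\text{C}}_\mu\rangle_{\text{C}}=0 .
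\end{equation*}
\end{theorem}

To state the norms, we abbreviate
$\ell_j=\ell_j(\lambda)=\lambda_j+(n-j)g_0$ and set
\begin{equation}\label{K}
K_\lambda=n!\prod_{1\leq j<k\leq n}
\frac{\Gamma(\ell_j-\ell_k+g_0)\,\Gamma(1+\ell_j-\ell_k-g_0)}
     {\Gamma(\ell_j-\ell_k)\,\Gamma(1+\ell_j-\ell_k)}
\prod_{1\leq j\leq n}\Gamma(1+\ell_j).
\end{equation}
At $g_0=0$ this expression is defined by continuity: a pair $j<k$ with
$\lambda_j=\lambda_k$ then contributes the factor $(k-j)/(k-j+1)$.

\begin{theorem}[Norm formulas]\label{normthm}
For $\lambda\in\Lambda_n$, the squared norm
$\langle p^{\text{C}}_\lambda,p^{\text{C}}_\lambda\rangle_{\text{C}}$ is
equal to $N^{\text{C}}_\lambda$, where
\begin{align*}
N^{\text{A}}_\lambda&=
\frac{(2\pi)^{n/2}\,K_\lambda}{(2\omega)^{|\lambda|+g_0n(n-1)/2+n/2}},\\
N^{\text{B}}_\lambda&=
\frac{K_\lambda}{\omega^{2|\lambda|+g_0n(n-1)+(g_1+1/2)n}}
\prod_{1\leq j\leq n}\Gamma(g_1+1/2+\ell_j).
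\end{align*}
\end{theorem}

\subsection{Gram determinants}
By a {\em lower set} we mean a finite subset $I\subset\Lambda_n$ such that
$\mu\leq\lambda\in I$ implies $\mu\in I$. The two theorems above will be
deduced from the following one, which is in fact equivalent to their
combination.

\begin{theorem}[Gram determinants]\label{gramthm}
For $C=A,B$ and every lower set $I\subset\Lambda_n$,
\begin{equation*}
\det\bigl(\langle m^{\text{C}}_\lambda,m^{\text{C}}_\mu
\rangle_{\text{C}}\bigr)_{\lambda,\mu\in I}
=\prod_{\lambda\in I}N^{\text{C}}_\lambda .
\end{equation*}
\end{theorem}

For $\lambda=\mathbf{0}$ the product \eqref{K} telescopes to
$\prod_{j=1}^n\Gamma(1+jg_0)/\Gamma(1+g_0)$. The case $I=\{\mathbf{0}\}$ is
therefore the evaluation of the Mehta-Macdonald integrals
$\langle 1,1\rangle_{\text{A}}$ and $\langle 1,1\rangle_{\text{B}}$
\cite{M1}. It needs no separate treatment in the proof.

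\section{Comments}\label{sec3}

\subsection{The case of one variable}
For $n=1$ and $\omega=1$, the type $B$ determinants are the Hankel
determinants $D_d(a)=\det(\Gamma(a+i+j))_{0\leq i,j<d}$ with $a=g_1+1/2$.
The recurrence and the splitting mentioned in the introduction read
\begin{equation*}
D_d(a+1)=a(a+1)\cdots(a+d-1)\,D_d(a),\qquad
\lim_{a\to 0}aD_d(a)=D_{d-1}(2),
\end{equation*}
and the outcome is the classical value
$\prod_{0\leq i<d}i!\,\Gamma(a+i)$. In several variables the only new
feature of the splitting is a second factor, a determinant of the same kind
in $n-1$ variables.

\subsection{Relation to earlier proofs}
The proofs in \cite{D} and \cite{BF1} presuppose the theory of other
families of multivariable polynomials, so the natural comparison is with
the algebraic method. In the form given by Nishino and Ujino \cite{NU} (see
also \cite{BF2,Du2}), it consists of four stages.
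\begin{itemize}
\item[1.] For each of the two types, commuting self-adjoint Cherednik
operators are constructed and diagonalized. The simplicity of their joint
spectrum gives the orthogonality.
\item[2.] The norms of the nonsymmetric eigenfunctions are related to one
another by means of the Knop-Sahi operator and the intertwiners of the
degenerate affine Hecke algebra.
\item[3.] The eigenfunctions are symmetrized, and the effect of this on
the norms is computed.
\item[4.] The norm of the constant polynomial is taken from the Selberg
integral.
\end{itemize}
Kakei \cite{Ka} follows the first stage by shift operators in $g_0$, taking
$g_0$ to be a nonnegative integer.

The present proof is essentially a proof of the fourth stage alone, with
the integral replaced by a determinant. From the first stage it keeps only
the commutativity of the type $A$ Dunkl operators and the computation of
one leading coefficient; both are proved below. Nothing is diagonalized,
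and the second and third stages are absent.

\subsection{Notes}
{\em i. The recurrence.}
Raising the exponents of the variables one at a time through integration by
parts is Aomoto's idea \cite{Ao}. Fixing the remaining constant by a limit
that removes one variable is the standard last step in the evaluation of
the Selberg integral \cite[Chapter 8]{AAR}. The limit from the Laguerre
weight to the Hermite weight is classical. For other determinants of
Selberg type integrals that factorize into gamma functions, see \cite{MTV}.

{\em ii. The operators.}
None of the operators in Section~\ref{sec4.2} is new. The $T_k$ are Dunkl's
operators \cite{Du1}. On the polynomials to which we apply them, the $Y_k$
agree with Cherednik's operators \cite{C} up to an additive constant, and
their product $S$ is the Sekiguchi-Debiard operator \cite{S,De}. Applied to
the constant polynomial, the computation leading to \eqref{bernstein} gives
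the Bernstein identity of R\"osler \cite[Lemma 5.4]{Ro}.

{\em iii. The induction.}
Rains \cite{Ra} obtains the biorthogonality and the norms of his elliptic
generalization of the Koornwinder polynomials by building them up with
adjoint pairs of triangular difference and integral operators. That
construction is close in spirit to our induction, which removes either a
column of the partition or a variable. Here, however, neither step needs an
operator of its own, since both are contained in the limit $a\to 0$. This
observation, together with the derivation of the orthogonality from the
determinants of all lower sets, is what appears to be new.

\section{Proofs}\label{sec4}

\subsection{Orthogonality and norms}\label{sec4.1}
We first derive Theorems~\ref{orthothm} and~\ref{normthm} from
Theorem~\ref{gramthm}, omitting the label $C$. Let $V_I$ be the span of the
$m_\nu$ with $\nu\in I$. If $\lambda$ is a maximal element of a lower set
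$I$, then $I\setminus\{\lambda\}$ is a lower set too. The quotient of the
two Gram determinants is the squared distance from $m_\lambda$ to
$V_{I\setminus\{\lambda\}}$. Hence
\begin{equation}\label{min}
\min\{\langle f,f\rangle : f\in m_\lambda+V_{I\setminus\{\lambda\}}\}
=N_\lambda ,
\end{equation}
whatever the choice of $I$. For $I=\{\nu:\nu\leq\lambda\}$ the minimum is
attained at $p_\lambda$, which proves Theorem~\ref{normthm}.

Now let $\lambda\neq\mu$. Interchanging the two if necessary, we may assume
that $\lambda\not\leq\mu$. Then $\lambda$ is maximal in the lower set
$I=\{\nu:\nu\leq\lambda\text{ or }\nu\leq\mu\}$. The polynomial $p_\lambda$
lies in $m_\lambda+V_{I\setminus\{\lambda\}}$ and has squared norm
$N_\lambda$, so it attains the minimum \eqref{min} for this $I$ as well. It
is therefore orthogonal to $V_{I\setminus\{\lambda\}}$, which contains
$p_\mu$. This proves Theorem~\ref{orthothm}.

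\subsection{A recurrence for the determinants}\label{sec4.2}
Both sides of Theorem~\ref{gramthm} are continuous in $g_0\geq 0$, so from
now on we assume that $g=g_0$ is positive. For $a>0$ and
$t\in\mathbb{R}_+^n=(0,\infty)^n$ put
\begin{equation*}
W_a(t)=\prod_{1\leq j<k\leq n}|t_j-t_k|^{2g}
\prod_{1\leq j\leq n}t_j^{a-1}e^{-t_j},\qquad
(f,h)_a=\int_{\mathbb{R}_+^n}fh\,W_a\,dt .
\end{equation*}
For a lower set $I$ define
\begin{gather*}
G_I(a)=\bigl((m_\lambda,m_\mu)_a\bigr)_{\lambda,\mu\in I},\qquad
N_\lambda(a)=K_\lambda\prod_{1\leq j\leq n}\Gamma(a+\ell_j),\\
Q_I(a)=\frac{\det G_I(a)}{\prod_{\lambda\in I}N_\lambda(a)} .
\end{gather*}
Our aim is to show that $Q_I(a)=1$.

\begin{lemma}\label{shiftlem}
For all $a>0$ one has $Q_I(a+1)=Q_I(a)$.
\end{lemma}

\begin{proof}
Let $\partial_k=\partial/\partial t_k$, let $s_{jk}$ interchange $t_j$ and
$t_k$, and write $\delta_{kj}f=(f-s_{jk}f)/(t_k-t_j)$. We use the following
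operators on polynomials:
\begin{equation*}
T_kf=\partial_kf+g\sum_{j\neq k}\delta_{kj}f,\qquad
Y_kf=af+t_k\partial_kf+g\sum_{j>k}\delta_{kj}(t_kf),
\end{equation*}
and the products $S=Y_1\cdots Y_n$ and $R=(1-T_n)\cdots(1-T_1)$. Put
$u_k=t_1\cdots t_k$. If $f$ is symmetric in $t_1,\ldots,t_k$, then
$\delta_{kj}(u_kf)$ vanishes for $j<k$ and equals
$u_{k-1}\delta_{kj}(t_kf)$ for $j>k$. For such $f$ we thus have
\begin{equation}\label{TY}
\Bigl(T_k+\frac{a-1}{t_k}\Bigr)(u_kf)=u_{k-1}Y_kf .
\end{equation}
Moreover, $Y_kf$ is still symmetric in $t_1,\ldots,t_{k-1}$, because $Y_k$
does not involve these variables.

{\em i. Integration by parts.}
Let $F=u_kf$ with $f$ as in \eqref{TY}, and let $h$ be any polynomial. As a
function of $t_k$, the product $FhW_a$ is absolutely continuous and
vanishes at $0$ and at $\infty$. Integration of its derivative gives
\begin{equation*}
\int_{\mathbb{R}_+^n}\Bigl(
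\bigl(\partial_kF+\frac{a-1}{t_k}F\bigr)h+F(\partial_kh-h)
+g\sum_{j\neq k}\frac{2Fh}{t_k-t_j}\Bigr)W_a\,dt=0 .
\end{equation*}
(Each term is integrable, since $t_k$ divides $F$ and
$t_k^{a}t_j^{a-1}|t_k-t_j|^{2g-1}$ is integrable over bounded subsets of
$\mathbb{R}_+^2$, as one sees in polar coordinates.) In the $j$th term of
the sum we substitute
\begin{equation*}
\frac{2Fh}{t_k-t_j}=(\delta_{kj}F)\,h+F\,\delta_{kj}h
+\frac{(s_{jk}F)\,h+F\,s_{jk}h}{t_k-t_j}.
\end{equation*}
The last fraction is odd under $s_{jk}$ and integrates to zero. In view of
\eqref{TY}, what remains is
\begin{equation*}
(u_{k-1}Y_kf,h)_a=(u_kf,(1-T_k)h)_a .
\end{equation*}
Chaining these identities for $k=1,\ldots,n$ and using $u_nW_a=W_{a+1}$, we
obtain for every symmetric polynomial $f$
\begin{equation}\label{adjoint}
(Sf,h)_a=(f,Rh)_{a+1}.
\end{equation}

{\em ii. $R$ and $S$ preserve symmetry.}
Conjugation by a permutation of the variables permutes the $T_k$
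accordingly. Furthermore, the $T_k$ commute \cite{Du1}. For completeness we
recall why. One has $[T_k,t_i]=-gs_{ik}$ for $i\neq k$ and
$[T_k,t_k]=1+g\sum_{i\neq k}s_{ik}$. Hence, for $j\neq k$, the operator
\begin{equation*}
[[T_j,T_k],t_i]=[T_j,[T_k,t_i]]-[T_k,[T_j,t_i]]
\end{equation*}
vanishes term by term if $i\neq j,k$, and equals
$\pm g[T_j+T_k,s_{jk}]=0$ otherwise. So $[T_j,T_k]$ commutes with all $t_i$
and annihilates $1$, which forces it to be zero.

It follows that $R$ and $T_1\cdots T_n$ map symmetric polynomials to
symmetric polynomials. If $a$ is a positive integer and $f$ is symmetric,
then \eqref{TY} and the operator identity
$T_k\,u_n^{a-1}=u_n^{a-1}(T_k+(a-1)/t_k)$ give
\begin{equation}\label{bernstein}
T_1\cdots T_n(u_n^af)=u_n^{a-1}Sf .
\end{equation}
Thus $Sf$ is symmetric for these $a$. As it depends polynomially on $a$, it
is symmetric for all $a$.

{\em iii. $R$ and $S$ are triangular.}
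For an exponent vector $\alpha$, let $\alpha^+\in\Lambda_n$ be its
decreasing rearrangement. In the order \eqref{order}, $\alpha^+$ strictly
decreases when a component of $\alpha$ is lowered, and also when two
components are brought strictly closer together with their sum kept fixed.
Let $U_\lambda$ be the span of the $t^\alpha$ with $\alpha^+\leq\lambda$.
For $p,q\geq 0$,
\begin{equation}\label{geom}
\delta_{kj}(t_k\cdot t_k^pt_j^q)=
\begin{cases}
\phantom{-}\sum_{q\leq r\leq p}t_k^rt_j^{p+q-r}&\text{if }p\geq q,\\[1ex]
-\sum_{p<r<q}t_k^rt_j^{p+q-r}&\text{if }p<q .
\end{cases}
\end{equation}
Hence the map $f\mapsto\delta_{kj}(t_kf)$ preserves $U_\lambda$. If $j>k$,
it also leaves the coefficient of $t^\lambda$ in $f\in U_\lambda$
unchanged. Indeed, for $t^\alpha\in U_\lambda$ the monomial $t^\lambda$ can
occur in $\delta_{kj}(t_kt^\alpha)$ only as an extreme term of the first
sum in \eqref{geom}. Since $\lambda_k\geq\lambda_j$, this must be the term
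$r=p$, which is $t^\alpha$ itself. So $Y_k$ preserves $U_\lambda$ and
multiplies the coefficient of $t^\lambda$ by
$a+\lambda_k+(n-k)g=a+\ell_k$.

The operator $\delta_{kj}=-\delta_{jk}$ preserves $U_\lambda$ as well: a
monomial containing $t_k$ or $t_j$ is covered by \eqref{geom}, and any
other monomial is annihilated. Thus $T_k$ preserves $U_\lambda$, and it
lowers the degree. Together with part ii, this shows that
\begin{equation*}
Sm_\lambda\equiv\prod_{1\leq k\leq n}(a+\ell_k)\,m_\lambda,\qquad
Rm_\lambda\equiv m_\lambda
\end{equation*}
modulo the span of the $m_\mu$ with $\mu<\lambda$.

Finally, take $f=m_\lambda$ and $h=m_\mu$ in \eqref{adjoint} and form the
determinant over $\lambda,\mu\in I$. Since $I$ is a lower set, the result
is
\begin{equation*}
\det G_I(a)\prod_{\lambda\in I}\prod_{1\leq k\leq n}(a+\ell_k(\lambda))
=\det G_I(a+1).
\end{equation*}
The product $\prod_{\lambda\in I}N_\lambda(a)$ satisfies the same
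recurrence.
\end{proof}

\subsection{The limits $a\to\infty$ and $a\to 0$}
Let $H_I$ denote the type $A$ determinant of Theorem~\ref{gramthm} at
$\omega=1/2$.

\begin{lemma}\label{inftylem}
The function $Q_I(a)$ is constant, with value
\begin{equation*}
Q_I=\frac{H_I}{\prod_{\lambda\in I}(2\pi)^{n/2}K_\lambda}.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma~\ref{shiftlem}, it suffices to show that $Q_I(b+1)$ tends to this
value as the real number $b$ tends to infinity. Substitute
$t_j=b+\sqrt{b}\,x_j$. Then
\begin{equation*}
W_{b+1}(t)\,dt=c_b\prod_{j<k}|x_j-x_k|^{2g}\prod_{j}\phi_b(x_j)\,dx,
\qquad c_b=(b^{b+1/2}e^{-b})^n\,b^{gn(n-1)/2},
\end{equation*}
where $\phi_b(y)=(1+y/\sqrt{b})^be^{-\sqrt{b}\,y}$ for $y>-\sqrt{b}$ and
$\phi_b(y)=0$ otherwise. The polynomial
$b^{|\lambda|/2}m_\lambda(x)=m_\lambda(t_1-b,\ldots,t_n-b)$ equals
$m_\lambda(t)$ plus a combination of the $m_\mu(t)$ with $\mu<\lambda$. So
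it may replace $m_\lambda(t)$ without changing the Gram determinant. Now
$\phi_b(y)\to e^{-y^2/2}$, and by \eqref{bound} in the appendix the limit
may be taken under the integral sign. Therefore
\begin{equation*}
\det G_I(b+1)=(H_I+o(1))\prod_{\lambda\in I}c_b\,b^{|\lambda|}.
\end{equation*}
On the other hand, Stirling's formula
$\Gamma(b+1+\ell)\sim\sqrt{2\pi}\,b^{b+1/2+\ell}e^{-b}$ and the relation
$\sum_j\ell_j=|\lambda|+gn(n-1)/2$ give
$N_\lambda(b+1)\sim(2\pi)^{n/2}K_\lambda\,c_b\,b^{|\lambda|}$.
\end{proof}

Next we divide $I$ according to whether or not the last part of $\lambda$
vanishes. With $\mathbf{1}=(1,\ldots,1)$, let
\begin{equation*}
I'=\{\nu\in\Lambda_{n-1}:(\nu,0)\in I\},\qquad
I''=\{\nu\in\Lambda_n:\nu+\mathbf{1}\in I\}.
\end{equation*}
Both are lower sets, and $|I|=|I'|+|I''|$. All quantities attached to $I'$
are understood in $n-1$ variables. (The set $\Lambda_0$ consists of the
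empty vector, for which $m_\nu$, $(m_\nu,m_\nu)_a$ and $N_\nu(a)$ are all
equal to one.)

\begin{lemma}\label{zerolem}
For $n\geq 1$ one has $Q_I=Q_{I'}\,Q_{I''}$.
\end{lemma}

\begin{proof}
As $a\to 0$, the measure $aW_a\,dt$ concentrates on the $n$ faces $t_j=0$.
More precisely, it is verified in the appendix that for every symmetric
polynomial $f$
\begin{equation}\label{face}
\lim_{a\to 0}\,a\int_{\mathbb{R}_+^n}f\,W_a\,dt
=n\int_{\mathbb{R}_+^{n-1}}f(t',0)\,W_{2g}(t')\,dt',
\qquad t'=(t_1,\ldots,t_{n-1}).
\end{equation}
At $t_n=0$ the polynomial $m_{(\nu,0)}$ reduces to $m_\nu(t')$, whereas
$m_{\nu+\mathbf{1}}=u_nm_\nu$ vanishes. The entries of $G_I(a)$ in a row
labeled by $\nu+\mathbf{1}$ have finite limits, because
\begin{equation*}
(m_{\nu+\mathbf{1}},m_\mu)_a=(m_\nu,m_\mu)_{a+1},\qquad
(m_{\nu+\mathbf{1}},m_{\kappa+\mathbf{1}})_a=(m_\nu,m_\kappa)_{a+2}.
\end{equation*}
So, after multiplication of the rows with labels $(\nu,0)$ by $a$, the
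matrix $G_I(a)$ converges to a block triangular matrix, and
\begin{equation}\label{split}
\begin{split}
\lim_{a\to 0}a^{|I'|}\det G_I(a)&=
\det\begin{pmatrix}n\,G_{I'}(2g)&0\\ \ast&G_{I''}(2)\end{pmatrix}\\
&=n^{|I'|}\det G_{I'}(2g)\,\det G_{I''}(2).
\end{split}
\end{equation}

The denominator of $Q_I(a)$ behaves in the same way. Directly from
\eqref{K}, with $\ell_j=\ell_j(\nu)$ and with $\nu$ in $\Lambda_{n-1}$ and
$\Lambda_n$ respectively,
\begin{equation*}
K_{(\nu,0)}=nK_\nu\prod_{1\leq j<n}
\frac{\Gamma(2g+\ell_j)}{\Gamma(g+\ell_j)},\qquad
K_{\nu+\mathbf{1}}=K_\nu\prod_{1\leq j\leq n}
\frac{\Gamma(2+\ell_j)}{\Gamma(1+\ell_j)} .
\end{equation*}
(For the first formula, note that appending a zero to $\nu$ turns
$(\ell_1,\ldots,\ell_{n-1})$ into $(\ell_1+g,\ldots,\ell_{n-1}+g,0)$.) Since
$a\Gamma(a)\to 1$, these formulas say that
\begin{equation}\label{Nsplit}
\lim_{a\to 0}aN_{(\nu,0)}(a)=nN_\nu(2g),\qquad
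\lim_{a\to 0}N_{\nu+\mathbf{1}}(a)=N_\nu(2).
\end{equation}
By \eqref{split} and \eqref{Nsplit}, $Q_I(a)$ tends to
$Q_{I'}(2g)\,Q_{I''}(2)$ as $a\to 0$. All three functions are constant by
Lemma~\ref{inftylem}.
\end{proof}

\subsection{Proof of Theorem~\ref{gramthm}}
Trivially $Q_I=1$ if $n=0$ or $I=\emptyset$. In any other case
$\mathbf{0}\in I$, so $I''$ has fewer elements than $I$, while $I'$
involves fewer variables and has no more elements than $I$.
Lemma~\ref{zerolem} and induction on $n+|I|$ now give $Q_I=1$ for every
lower set. By the definition of $Q_I(a)$ and by Lemma~\ref{inftylem}, this
means that
\begin{equation}\label{final}
\det G_I(a)=\prod_{\lambda\in I}N_\lambda(a)\qquad\text{and}\qquad
H_I=\prod_{\lambda\in I}(2\pi)^{n/2}K_\lambda .
\end{equation}
The substitution $t_j=\omega x_j^2$ gives, with $a=g_1+1/2$,
\begin{equation*}
\langle m^{\text{B}}_\lambda,m^{\text{B}}_\mu\rangle_{\text{B}}
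=\omega^{-|\lambda|-|\mu|-gn(n-1)-an}\,(m_\lambda,m_\mu)_a ,
\end{equation*}
so the first formula in \eqref{final} proves the theorem for type $B$.
Rescaling $x$ shows that
$\langle m^{\text{A}}_\lambda,m^{\text{A}}_\mu\rangle_{\text{A}}$ is
$(2\omega)^{-(|\lambda|+|\mu|+gn(n-1)+n)/2}$ times its value at
$\omega=1/2$, so the second formula proves it for type $A$. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Two limits of the Laguerre weight}

{\em i. Large exponent.}
For $y>-\sqrt{b}$ we have
\begin{equation*}
\log\phi_b(y)=-\int_0^y\frac{s\,ds}{1+s/\sqrt{b}} .
\end{equation*}
This tends to $-y^2/2$ as $b\to\infty$. For $b\geq 1$ the denominator is
positive and at most $1+|s|$, whence
\begin{equation}\label{bound}
0\leq\phi_b(y)\leq(1+|y|)\,e^{-|y|}\qquad(y\in\mathbb{R},\ b\geq 1).
\end{equation}
The other factors of the integrands in the proof of Lemma~\ref{inftylem}
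are independent of $b$ and grow at most polynomially, so dominated
convergence applies.

{\em ii. Small exponent.}
We prove \eqref{face}, taking $0<a\leq 1$. By symmetry, the integral on its
left is $n$ times the integral over the region where $t_n$ is the smallest
variable. With $\tau=\min_{j<n}t_j$ (and $\tau=\infty$ if $n=1$), this
gives
\begin{equation}\label{inner}
a\int_{\mathbb{R}_+^n}f\,W_a\,dt
=n\int_{\mathbb{R}_+^{n-1}}f_a(t')\,W_{a+2g}(t')\,dt',
\end{equation}
where
\begin{equation*}
f_a(t')=\int_0^\tau f(t',s)\prod_{j<n}\Bigl(1-\frac{s}{t_j}\Bigr)^{2g}
\,as^{a-1}e^{-s}\,ds .
\end{equation*}
The measure $as^{a-1}e^{-s}ds$ on $(0,\infty)$ has total mass
$\Gamma(1+a)\to 1$. For $0<\varepsilon<1$ its density on
$[\varepsilon,\infty)$ is at most $a\varepsilon^{-1}e^{-s}$. Hence
$f_a(t')\to f(t',0)$ for every $t'$. The moments $a\Gamma(a+m)$ of this
measure are bounded in $a$ for each $m\geq 0$, so $|f_a(t')|$ is bounded by
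a polynomial in $t'$ that does not depend on $a$. Finally,
$W_{a+2g}(t')\leq W_{2g}(t')\prod_{j<n}(1+t_j)$. Since $g>0$, dominated
convergence in \eqref{inner} yields \eqref{face}.

\end{document}
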